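\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{exthm}[thm]{Example-Theorem}

\begin{document}

\title{Optimal pluricanonical systems without fixed part on surfaces}
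\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\epsilon\in(0,1]$, we determine all positive integers $m$ such that $|mK_X|$ is birational and has no fixed part on every $\epsilon$-lc projective surface $X$ with $K_X$ big and nef. Such integers exist if and only if $\epsilon>\frac13$. For $\epsilon=\frac12$, where their existence is due to Liu and Xie, they are the multiples of $4$ that are at least $16$. For surfaces with ample canonical divisor we find, for every $\epsilon>\frac13$, the optimal bound beyond which every $m$ has this property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, the base field is $\mathbb C$.

On a smooth minimal surface of general type, $|mK_X|$ is birational and base-point-free for every $m\geq5$ \cite{Bom73}. Uniform birationality survives for lc varieties of general type of any fixed dimension \cite[Theorem 1.3]{HMX14} (see \cite{Bie25} for explicit bounds on singular surfaces). In contrast, results on base loci such as \cite{Kol93,LR26} depend on the Cartier index of $K_X$, which is unbounded even for $\frac12$-lc surfaces. The following question, recorded in \cite[Question 1.1]{LX22}, asks whether this dependence disappears in codimension one.

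\begin{ques}[Xu]\label{ques}
For which classes of klt projective varieties $X$ of a given dimension, with $K_X$ big and nef, does a single integer $m$ make $|mK_X|$ birational and free of fixed components?
\end{ques}

Liu and Xie proved that such an $m$ exists for $\frac12$-lc surfaces \cite[Theorem 1.2]{LX22}. Their argument is written for $\frac25$-klt surfaces, and no value of $m$ is given. They also showed that no such $m$ exists for $\frac13$-lc surfaces \cite[Example-Theorem 1.3]{LX22}. In this paper we close the gap between these results and find all possible values of $m$.

For $\epsilon\in(0,1]$, let $\Mm(\epsilon)$ be the set of positive integers $m$ such that $|mK_X|$ defines a birational map and has no fixed part for every $\epsilon$-lc projective surface $X$ with $K_X$ big and nef. We write $\langle n_1,\dots,n_k\rangle$ for the additive semigroup generated by $n_1,\dots,n_k$. Put
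$$\Uu(\epsilon):=\{u\in\mathbb Z\mid u\geq5,\ \gcd(u,6)=1,\ \lceil u/3\rceil\geq\epsilon u\}.$$
This set is finite when $\epsilon>\frac13$, and we then put $I(\epsilon):=\lcm(\{4\}\cup\Uu(\epsilon))$. Our main result is:

\begin{thm}\label{thm: main}
Let $\epsilon\in(0,1]$. Then
$$\Mm(\epsilon)=\begin{cases}
\{m\mid m\geq5\}&\text{if }\frac23<\epsilon\leq1,\\[2pt]
\{m\mid m\geq9\}&\text{if }\frac35<\epsilon\leq\frac23,\\[2pt]
\{m\mid m\geq15,\ m\neq17\}&\text{if }\frac12<\epsilon\leq\frac35,\\[2pt]
\{m\in4\mathbb Z\mid m\geq16\}&\text{if }\frac5{11}<\epsilon\leq\frac12,\\[2pt]
I(\epsilon)\mathbb Z_{>0}\cap\langle11,26,39\rangle&\text{if }\frac13<\epsilon\leq\frac5{11},\\[2pt]
\emptyset&\text{if }\epsilon\leq\frac13.
\end{cases}$$
\end{thm}

Thus the least $m$ for $\frac12$-lc surfaces is $16$. The least $m$ is $44$ for $\epsilon\in(\frac37,\frac5{11}]$, it is $140$ for $\epsilon\in(\frac5{13},\frac37]$, and it is $I(\epsilon)$ for all $\epsilon\in(\frac13,\frac25]$.

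The divisibility conditions come from curves on which $K_X$ is trivial. They disappear when $K_X$ is ample.

\begin{thm}\label{thm: ample}
For $\epsilon\in(\frac13,1]$, define $n(\epsilon)$ by the following table.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
\epsilon&(\frac23,1]&(\frac35,\frac23]&(\frac5{11},\frac35]&(\frac5{13},\frac5{11}]&(\frac13,\frac5{13}]\\\hline
n(\epsilon)&5&9&18&146&(\max\Uu(\epsilon))^2-1
\end{array}$$
If $X$ is an $\epsilon$-lc projective surface with $K_X$ ample, then $|mK_X|$ defines a birational map and has no fixed part for every $m\geq n(\epsilon)$. For each $\epsilon$, this fails for some such $X$ when $m=n(\epsilon)-1$.
\end{thm}

\begin{cor}\label{cor: growth}
As $\delta\to0^+$, we have $\log\min\Mm(\frac13+\delta)\sim\frac1{2\delta}$ and $n(\frac13+\delta)\sim\frac4{9\delta^2}$.
\end{cor}

We outline the proof. We list the $\frac13$-klt surface singularities and use Riemann--Roch for $2K_X$ and $3K_X$ to bound $K_X^2$ from below. Reider's method \cite{Rei88}, in the form developed for normal surfaces by Sakai \cite{Sak90} and Enokizono \cite{Eno20}, then places a base point on a divisor $D$ of very small degree from which sections of $mK_X$ lift. Such divisors do occur, and the main work is to construct sections on them. We classify their components, show that they behave like exceptional cycles of rational singularities, and find a divisor below the pullback of $mK_X$ which is nef along them. The idea of seeking a nef integral divisor below this pullback is taken from \cite{LX22}.

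For optimality we use, among other examples, the surface of volume $\frac1{143}$ of \cite{Liu17,ALS25}, and curves modeled on those of \cite[Example-Theorem 5.3]{LX22}. We do not treat Question \ref{ques} in higher dimensions.

\section{Preliminaries}

Our terminology follows \cite{KM98}. Curves are irreducible and reduced, and a $(-n)$-curve is a smooth rational curve of self-intersection $-n$ on a smooth surface. Recall that klt surface singularities are quotient singularities, hence rational and $\Qq$-factorial.

\begin{defn}
A klt surface $X$ is \emph{$\epsilon$-lc} (resp. \emph{$\epsilon$-klt}) if every prime divisor over $X$ has log discrepancy $\geq\epsilon$ (resp. $>\epsilon$). A closed point $x\in X$ is a \emph{crepant center} if it is the center of a divisor of log discrepancy exactly $1$. We call such a divisor \emph{crepant}. A \emph{base point} of $|mK_X|$ is a point lying on all its members.
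\end{defn}

\begin{defn}
For a klt surface $X$, we always denote by $f:Y\to X$ the minimal resolution, and write $K_Y+\Delta=f^*K_X$. The part of $\Delta$ over $x\in X$ is $\Delta_x$. For an $f$-exceptional curve $E$, its \emph{weight} is $-E^2$, and $b(E):=\mult_E\Delta$. We call $E$ \emph{light} if its weight is $2$, and \emph{heavy} otherwise. We let $(c(E,E'))$ be the inverse of the matrix $(-E\cdot E')$ of the exceptional curves, and put $c(E):=c(E,E)$.

For a curve $C\subset X$ with strict transform $C_Y$, the \emph{legs} of $C$ are the exceptional curves $E$ meeting $C_Y$, each listed $C_Y\cdot E$ times.
\end{defn}

All $c(E,E')$ are non-negative. If $X$ is projective and $C,C'$ have legs $E_i,E'_j$, then
\begin{equation}\label{eq: legs}
K_X\cdot C=K_Y\cdot C_Y+\sum_ib(E_i),\qquad C\cdot C'=C_Y\cdot C'_Y+\sum_{i,j}c(E_i,E'_j).
\end{equation}

We use the following standard facts on dual graphs (cf. \cite{Ale93}). A chain with weights $e_1,\dots,e_k$ is written $[e_1,\dots,e_k]$, and $2^k$ stands for $k$ consecutive weights $2$. If a chain has determinant $n$, and the subchains on the two sides of $E$ have determinants $p,q$ (the empty chain has determinant $1$), then
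\begin{equation}\label{eq: chain}
b(E)=1-\frac{p+q}n,\qquad c(E)=\frac{pq}n.
\end{equation}
In a chain, deleting vertices or lowering weights (keeping them $\geq2$) does not increase $b$. In any graph, deleting vertices or raising weights does not increase $c$. Finally, $mK_X$ is Cartier at $x$ if and only if $m\Delta_x$ is integral.

\begin{lem}\label{lem: model}
Let $X$ be an $\epsilon$-lc projective surface with $K_X$ big and nef, and $g:X\to\bar X$ its canonical model. Then $\bar X$ is $\epsilon$-lc and $|mK_X|=g^*|mK_{\bar X}|$. If $g$ contracts a curve $C$, then $g(C)$ is a crepant center, and $C$ lies in every member of $|mK_X|$ if and only if $g(C)$ is a base point of $|mK_{\bar X}|$.
\end{lem}

\begin{proof}
We have $K_X=g^*K_{\bar X}$. The pullback of an effective $\Qq$-Cartier divisor contains $C$ exactly when the divisor contains $g(C)$.
\end{proof}

\section{Global geometry of klt surfaces}

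The arguments in this section are known. We include them to obtain the precise forms that we need.

\subsection{Integral Zariski decomposition}

\begin{lem}[{cf. \cite{Sak90}, \cite[Theorems 1.2 and 1.3]{Eno20}}]\label{lem: zariski}
Let $G$ be a big Weil divisor on a klt projective surface $X$, with Zariski decomposition $G=P+N$. Then there is a Weil divisor $0\leq B\leq N$ such that $H^1(X,K_X+G-B)=0$ and $(G-B)\cdot\Gamma\leq0$ for every component $\Gamma$ of $B$.
\end{lem}

\begin{proof}
Sakai's vanishing theorem \cite[Theorem 5.1]{Sak84} says that $H^1(X,K_X+\lceil P\rceil)=0$ for a big and nef $\Qq$-divisor $P$ on a normal projective surface. So the vanishing holds for $B=\lfloor N\rfloor$. Suppose that it holds for some $B$, and that $A:=G-B$ has positive degree on a component $\Gamma$ of $B$. It suffices to prove the vanishing for $B-\Gamma$.

The sheaf $\Oo_X(-A)/\Oo_X(-A-\Gamma)$ is torsion-free of rank one on $\Gamma$. For $nA$ Cartier, the $n$-th power of a non-zero section of it would be a non-zero section of $\Oo_\Gamma(-nA)$, which has negative degree. So it has no non-zero section, and $H^1(X,-A-\Gamma)$ injects into $H^1(X,-A)$. We conclude by Serre duality.
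\end{proof}

\begin{prop}\label{prop: reider}
Let $X$ be a klt projective surface with $K_X$ ample, and $m\geq2$ an integer such that $L:=(m-1)K_X$ satisfies $L^2>\frac{25}2$.
\begin{enumerate}
\item Let $x\neq y$ be smooth points such that $H^0(X,mK_X)\to\mathbb C_x\oplus\mathbb C_y$ is not surjective. Then there is an effective Weil divisor $D$ through $x$ or $y$ with $L\cdot D<\frac52$.
\item Let $x$ be a smooth point or a crepant center. Assume that $mK_X$ is Cartier at $x$ and that $x$ is a base point of $|mK_X|$. Then there is an effective Weil divisor $D$ through $x$ with $L\cdot D<\frac{11}{10}$ and $H^1(X,mK_X-D)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $n=2$ in (1) and $n=1$ in (2). For smooth points, let $\pi:X'\to X$ be their blow-up, $E$ the reduced exceptional divisor, and $Z:=2E$. For a crepant center, let $\pi:X'\to X$ extract exactly one crepant divisor $E$ over $x$, and let $Z:=E$. In this case $K_{X'}=\pi^*K_X$, and adjunction on the minimal resolution of $X'$ gives $E^2\geq-2$.

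In all cases $G:=\pi^*L-Z$ is integral, $Z^2\geq-4n$, and $K_{X'}+G=\pi^*(mK_X)-E$. Since $G^2>0$ and $G\cdot\pi^*L>0$, the divisor $G$ is big. Take $P$ and $B$ as in Lemma \ref{lem: zariski}, and let $D:=\pi_*B$.

If $B$ were disjoint from $E$, then $H^0(X',\pi^*(mK_X)-B)\to H^0(\Oo_E)$ would be surjective, against our assumption. So $B$ meets a component $E_0$ of $E$. Some non-exceptional component of $B$ meets $E_0$, as otherwise $E_0\subset\Supp B$ and $(G-B)\cdot E_0>0$. Thus $D$ contains $\pi(E_0)$. Moreover, $\pi_*\Oo_{X'}(K_{X'}+G-B)$ has no $H^1$ and has finite colength in $\Oo_X(mK_X-D)$. Hence $H^1(X,mK_X-D)=0$.

Let $\lambda:=L\cdot D$ and write $B=\pi^*D-Z'$. By negative definiteness of $E$ and the Hodge index theorem,
$$0\geq(G-B)\cdot B=(L-D)\cdot D+\tfrac14Z^2-(Z'-\tfrac12Z)^2\geq\lambda-\frac{\lambda^2}{L^2}-n.$$
Also $(G-2B)^2=G^2-4(G-B)\cdot B>0$ and $(G-2B)\cdot P=P^2>0$. So $(G-2B)\cdot\pi^*L>0$, that is, $\lambda<\frac12L^2$. The function $t-t^2/L^2$ increases on $[0,\frac12L^2]$. It exceeds $2$ at $t=\frac52$ and exceeds $1$ at $t=\frac{11}{10}$, which gives the bounds.
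\end{proof}

\subsection{Rational cycles}

\begin{lem}[cf. \cite{Art62}]\label{lem: artin}
Let $B$ be an effective divisor on a smooth projective surface $Y$, whose components are smooth rational curves. Assume that every divisor $0<B'\leq B$ has a component $\Gamma$ with $(K_Y+B')\cdot\Gamma<0$. If a divisor $M$ has non-negative degree on each component of $B$, then $\Oo_B(M)$ is globally generated.
\end{lem}

\begin{proof}
We use induction on $B$. Write $B=B_1+\Gamma$ with $(K_Y+B)\cdot\Gamma<0$, so that $B_1\cdot\Gamma\leq1$. In the sequence
$$0\to\Oo_\Gamma(M-B_1)\to\Oo_B(M)\to\Oo_{B_1}(M)\to0,$$
the first sheaf has degree $\geq-1$. So sections lift, and $\Oo_B(M)$ is generated along $\Supp B_1$. Suppose that $\Gamma\not\subset\Supp B_1$. If the first sheaf has degree $\geq0$, its sections generate at the remaining points. Otherwise $M\cdot\Gamma=0$ and $B_1\cdot\Gamma=1$, and a section that is non-zero at $\Gamma\cap B_1$ vanishes nowhere on $\Gamma$.
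\end{proof}

\section{\texorpdfstring{$\frac13$}{1/3}-klt surfaces}

\subsection{Classification of singularities}

For a singular point $x$ with reduced exceptional divisor $F_x$, we put
$$\kappa_x:=K_Y\cdot F_x,\qquad w_x:=3K_Y\cdot\Delta_x-2\kappa_x+1.$$
General descriptions of $\epsilon$-lc surface germs can be found in \cite{Ale93,Amb24}. We need an explicit list.

\begin{lem}\label{lem: list}
The $\frac13$-klt surface singularities that are not Du Val are those in the following table. Type $\sV$ is the chain $[3,2^k]$, $k\geq1$, with two further light vertices attached to its last vertex.
{\small
$$\renewcommand{\arraystretch}{1.45}
\begin{array}{l|l|l|c|c|c}
\text{type}&\text{graph}&\text{coefficients of }\Delta_x&\mld&\kappa_x&w_x\\\hline
\sR_r,\ r=2k+1\geq3&[3,2^{k-1}]&\frac1r(k,k-1,\dots,1)&\frac{r+1}{2r}&1&\frac12-\frac3{2r}\\
\sS_s,\ s=3k+5\geq8&[2,3,2^k]&\frac1s(k+1,2k+2,2k,\dots,2)&\frac{s+4}{3s}&1&1-\frac4s\\
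\sS_s,\ s=3k+4\geq10&[4,2^k]&\frac1s(2k+2,2k,\dots,2)&\frac{s+2}{3s}&2&1-\frac4s\\
\sT&[4],\ [3,2^k,3]&\text{all }\frac12&\frac12&2&0\\
\sU_5&[5]&\frac35&\frac25&3&\frac25\\
\sU_7&[2,4]&\frac17(2,4)&\frac37&2&\frac37\\
\sU_u,\ u=6k+11\geq11&[4,2^k,3]&\frac1u(4k+7,4k+6,\dots,3k+6)&\frac{u+1}{3u}&3&\frac12-\frac1{2u}\\
\sU_u,\ u=6k+13\geq13&[2,3,2^k,3]&\frac1u(2k+4,4k+8,4k+7,\dots,3k+7)&\frac{u+2}{3u}&2&\frac12-\frac1{2u}\\
\sV&\text{see above}&\frac12\text{ on the chain, }\frac14\text{ elsewhere}&\frac12&1&\frac12\\
\sW_{15}&[2,2,3,2^2]&\frac15(1,2,3,2,1)&\frac25&1&\frac45\\
\sW_{19}&[2,2,3,2^3]&\frac1{19}(4,8,12,9,6,3)&\frac7{19}&1&\frac{17}{19}\\
\sW_{23}&[2,2,3,2^4]&\frac1{23}(5,10,15,12,9,6,3)&\frac8{23}&1&\frac{22}{23}
\end{array}$$}
\end{lem}

\begin{proof}
The coefficients are checked from $(K_Y+\Delta)\cdot E=0$. They give the last three columns, since $\mld=1-\max b(E)$. We show that the list is complete.

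\medskip
\noindent\textbf{Case 1}. The graph is $[2^{p-1},e,2^{q-1}]$ with $e\geq3$ and $p\leq q$. Its determinant is $(e-2)pq+p+q$, so \eqref{eq: chain} gives $(e-2)pq<2(p+q)$. For $e=3$ this means $p\leq2$, or $p=3$ and $q\leq5$. For $e=4$ it means $p=1$. Otherwise $e=5$ and $p=q=1$.

\medskip
\noindent\textbf{Case 2}. The graph is a chain with at least two heavy vertices. Each of the chains
$$[5,2],\quad[2,4,2],\quad[4,2^k,4],\quad[4,2^k,3,2],\quad[2,3,2^k,3,2]$$
has a coefficient equal to $\frac23$. By \eqref{eq: chain}, the inner heavy vertices of $[2,2,3,2^k,3]$ and $[3,2^j,3,2^k,3]$ have log discrepancies $\frac{q+3}{4q+6}$ and $\frac{p+q}{pq+2p+2q}$, where $p=2j+3$ and $q=2k+3$. Both are $\leq\frac13$. So none of these seven chains can be obtained from ours by deleting vertices and lowering weights. This leaves $[3,2^k,3]$, $[4,2^k,3]$ and $[2,3,2^k,3]$ with $k\geq0$.

\medskip
\noindent\textbf{Case 3}. The graph has a central vertex of weight $e$ and three branches, with continued fractions $n_i/q_i$ read from the center. The central log discrepancy is $1/d$, where
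$$d=\frac{e-\sum q_i/n_i}{\sum1/n_i-1}.$$
We need $1<d<3$. If $(n_i)$ is $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, then $d$ is an odd integer. If $(n_i)=(2,2,n)$, then $d=(e-1)n-q_3$. So $d=2$, $e=2$ and $q_3=n-2$, which is type $\sV$.
\end{proof}

The types with $\mld>\frac37$ are $\sR_r,\sS_8,\sS_{11},\sT$ and $\sV$. Both $\sU_u$ and $\sS_{2u}$ have $\mld=\lceil u/3\rceil/u$, so they are $\epsilon$-lc exactly when $u\in\Uu(\epsilon)$. The \emph{last curve} of $\sU_u$ is the right-hand end of the chain in the table.

\begin{lem}\label{lem: crepant}
The $\frac13$-klt crepant centers are the Du Val points and the points of type $\sT$ other than $[4]$, $\sV$, $\sW_{15}$, and $\sS_{2u}$ with $u$ odd. Their Cartier indices are $1,2,4,5$ and $u$ respectively.
\end{lem}

\begin{proof}
Blow up the nodes of $\Supp\Delta$. The new curves have coefficients $b(E)+b(E')-1<\frac13$ in the crepant pullback of $\Delta$. Any two meeting components now have coefficients with sum $<1$, so all further exceptional divisors have log discrepancy $>1$ \cite[Corollary 2.31]{KM98}. Hence a point in the table is a crepant center if and only if two adjacent coefficients add up to $1$. For $\sS_s$, the adjacent sums are $\frac{4i+2}s$ with $1\leq i\leq k$, and also $\frac{3k+3}s<1$ when $s=3k+5$. One of them equals $1$ exactly when $s\equiv2\pmod4$. The other rows are immediate.
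\end{proof}

\begin{lem}\label{lem: values}
Let $E$ be an $f$-exceptional curve over a $\frac13$-klt surface, $b:=b(E)$ and $c:=c(E)$.
\begin{enumerate}
\item If $E$ is heavy, then $b\geq\frac13$, $c\geq\frac15$, and one of the following holds:
\begin{enumerate}
\item $E$ lies over a point $\sR_r$, and $b=c=\frac12-\frac1{2r}$;
\item $b=\frac12$ and $c\geq\frac14$;
\item $E$ is the last curve of $\sU_u$ with $u\geq11$, $b=\frac12+\frac1{2u}$ and $c=\frac12-\frac3{2u}$;
\item $E$ lies over a point $\sS_{11}$, and $b=c=\frac6{11}$;
\item $b\in\{\frac47,\frac{10}{17},\frac35\}\cup[\frac{14}{23},\frac23)$.
\end{enumerate}
\item If $E$ is light, then $c\geq\frac12$. Moreover, $c\geq\frac47$ if $b>0$, and $c\geq\frac23$ if $0<b<\frac16$.
\item If $E$ is light, $b>\frac13$ and $c<\frac9{10}$, then $(b,c)$ is one of
$$\textstyle(\frac25,\frac45),\quad(\frac12,\frac34),\quad(\frac{10}{17},\frac{12}{17}),\quad(\frac{11}{19},\frac{15}{19}),\quad(\frac{14}{23},\frac{20}{23}).$$
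The first pair occurs only over $\sS_{10}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from the table and \eqref{eq: chain}. If $E$ is light, the coefficients of its neighbors add up to $2b$. So $E$ has a neighbor of weight $\leq4$ if $b>0$, and a light neighbor if $0<b<\frac16$. This gives (2).

In (3), $E$ has at least two neighbors. At most one of them is light, since otherwise $c\geq1$. Over $\sV$ the light curves form a Dynkin diagram $A_3$ or $D_n$, which again gives $c\geq1$. So $E$ is an inner vertex of a chain, next to a heavy vertex, and we apply \eqref{eq: chain}. Over $\sR_r$ we get $c=3b>1$. Over $\sS_{3k+5}$ and the types $\sW$ we get $c\geq\frac{10}{11}$. In the remaining rows, $c$ is one of
$$\frac{4k}{3k+4}\ (k\geq2),\quad\frac{3(2k+1)}{4k+8},\quad\frac{4(2k+1)}{6k+11},\quad\frac{3(3k+1)}{6k+11},\quad\frac{5(2k+1)}{6k+13},\quad\frac{3(3k+2)}{6k+13}\quad(k\geq1).$$
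The values below $\frac9{10}$ belong to the underlined vertices of $[4,\underline2,2]$, $[3,\underline2,3]$, $[4,\underline2,3]$, $[2,3,\underline2,3]$ and $[4,\underline2,2,3]$.
\end{proof}

\subsection{Volumes and birationality}

\begin{prop}\label{prop: volume}
Let $X$ be a $\frac13$-klt projective surface with $K_X$ big and nef. Then $K_X^2\geq\frac1{765}$. If $X$ is $\frac5{11}$-lc (resp. $\frac12$-lc, $\frac23$-lc), then $K_X^2\geq\frac1{143}$ (resp. $\frac1{15}$, $\frac13$).
\end{prop}

The last three bounds are attained in Example-Theorem \ref{ex: hypersurfaces}. We do not claim that the first is optimal.

\begin{proof}
\noindent\textbf{Step 1}. We compute two plurigenera. For $j\geq2$, let $p_j:=h^0(X,jK_X)-\chi(\Oo_Y)$. As $h^0(X,jK_X)\geq p_g(Y)$, we have $p_j\geq-1$. Put $Z_j:=\lceil(j-1)\Delta\rceil$. Then $Z_j\geq\lfloor j\Delta\rfloor$, so $h^0(X,jK_X)=h^0(Y,jK_Y+Z_j)$. Kawamata--Viehweg vanishing and Riemann--Roch give
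$$p_j=\tbinom j2K_Y^2+\tfrac12Z_j\cdot((2j-1)K_Y+Z_j).$$
Let $x$ run over the singular points that are not Du Val. Over $x$ we have $Z_2=F_x$ and $Z_3=F_x+F'_x$, where $F'_x$ is the sum of the curves with $b>\frac12$. By adjunction $F_x^2=-2-\kappa_x$. If $F'_x\neq0$, the table shows that $F'_x$ is a chain containing all heavy curves over $x$, and that $F_x\cdot F'_x=1-2\kappa_x$. In either case we get
$$p_2=K_Y^2+\sum_x(\kappa_x-1),\qquad p_3=3K_Y^2+\sum_x(2\kappa_x-1).$$
Put $v_x:=K_Y\cdot\Delta_x-\kappa_x+1$. Since $K_X^2=K_Y^2+K_Y\cdot\Delta$,
\begin{equation}\label{eq: rr}
K_X^2=p_2+\sum_xv_x,\qquad3K_X^2=p_3+\sum_xw_x,\qquad p_3-3p_2=\sum_x(2-\kappa_x).
\end{equation}

\medskip
\noindent\textbf{Step 2}. Assume that $X$ is $\frac5{11}$-lc. The non-zero $v_x$ are of the form $\frac k{2k+1}$, $\frac12$ or $\frac6{11}$, the last only for $\sS_{11}$. If $X$ is $\frac23$-lc they all equal $\frac13$, so $K_X^2\geq\frac13$. The same bound holds if $p_2\geq0$. Let $p_2=-1$, so that $\sum v_x>1$. If at least three terms are non-zero, then $K_X^2\geq\frac13+\frac13+\frac25-1=\frac1{15}$. Otherwise one term is $\frac6{11}$, so $X$ is not $\frac12$-lc, and $K_X^2\geq\frac6{11}+\frac6{13}-1=\frac1{143}$.

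\medskip
\noindent\textbf{Step 3}. In general, suppose that $\theta:=3K_X^2<\frac1{255}$. The non-zero values of $w_x$ below $\frac12$ are $\frac12-\frac3{2\rho}$ with $\rho\geq5$ odd, where $\rho=r$ for $\sR_r$ and $\rho=3u$ for $\sU_u$. The other non-zero values are $1-\frac4s$ with $s\geq8$ and $3\nmid s$. In increasing order, these are
$$\textstyle\frac15,\frac27,\frac13,\frac4{11},\frac5{13},\frac25,\frac7{17},\dots\qquad\text{and}\qquad\frac12,\frac35,\frac7{11},\frac9{13},\frac57,\frac34,\frac{13}{17},\frac{15}{19},\frac45,\frac9{11},\dots$$
Hence $p_3=-1$, and the non-zero terms $w_1\leq\dots\leq w_n$ have sum $1+\theta$. In particular $n\geq2$.

If $n=2$, then $w_2\geq\frac35$, so $w_1\geq\frac7{17}$ gives $\theta\geq\frac1{85}$. The six smaller values of $w_1$ force $w_2\geq\frac9{11},\frac34,\frac9{13},\frac9{13},\frac7{11},\frac7{11}$ respectively, and then $\theta\geq\frac1{55}$.

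If $n\geq5$, then $\theta\geq\frac45+\frac27-1=\frac3{35}$. If $n=4$ and $(w_1,w_2,w_3)$ is $(\frac15,\frac15,\frac15)$ or $(\frac15,\frac15,\frac27)$, then $w_4\geq\frac7{17}$ or $w_4\geq\frac13$ respectively, and $\theta\geq\frac1{85}$. For all other quadruples $\theta\geq\frac2{35}$.

Thus $n=3$. Suppose that $w_3\geq\frac12$. Then $w_1+w_2\geq\frac8{15}$ gives $\theta\geq\frac1{30}$. The remaining pairs $(\frac15,\frac15)$ and $(\frac15,\frac27)$ force $w_3\geq\frac7{11}$ and $w_3\geq\frac35$ respectively, and $\theta\geq\frac2{55}$. So $w_i=\frac12-\frac3{2\rho_i}$ for all $i$, and
$$0<\frac13-\frac1{\rho_1}-\frac1{\rho_2}-\frac1{\rho_3}<\frac2{765}.$$
This forces $\rho_1=5$ and $9\leq\rho_2\leq15$, or $\rho_1=7$ and $\rho_2\leq9$. The odd solutions are
$$(5,9,47),\quad(5,9,49),\quad(5,11,25),\quad(7,9,13).$$
No entry has the form $3u$ with $u\geq5$, so the three points are of type $\sR$ and have $\kappa_x=1$. The points with $w_x=0$ have $\kappa_x\leq2$. Now \eqref{eq: rr} gives $3\leq-1-3p_2\leq2$, which is absurd.
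\end{proof}

\begin{defn}\label{defn: admissible}
Let $X$ be a $\frac13$-klt projective surface with $K_X$ ample. We say that $(X,m)$ is \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(i)] $X$ is $\frac23$-lc and $m\geq9$;
\item[(ii)] $X$ is $\frac12$-lc and $m\geq15$;
\item[(iii)] $X$ is $\frac5{11}$-lc and $m\geq44$;
\item[(iv)] $m\geq140$, and $m\geq3u$ for every point of type $\sU_u$ on $X$.
\end{itemize}
\end{defn}

By Proposition \ref{prop: volume}, in each case $(m-1)^2K_X^2>\frac{25}2$. So Proposition \ref{prop: reider} applies.

\begin{prop}\label{prop: birational}
If $(X,m)$ is admissible, then $|mK_X|$ defines a birational map.
\end{prop}

\begin{proof}
There are only countably many curves $C$ with $C_Y^2<0$. It suffices to separate any two smooth points outside their union. If this fails, Proposition \ref{prop: reider}(1) gives a curve $C$ with $C_Y^2\geq0$ and $(m-1)K_X\cdot C<\frac52$. Thus $0<K_X\cdot C<\frac13$, and $C^2<\frac12$ by the Hodge index theorem. By \eqref{eq: legs} and Lemma \ref{lem: values}, $C_Y^2=0$, and $C$ has at most two legs, all heavy. By adjunction and \eqref{eq: legs}, $K_Y\cdot C_Y\in\{0,-2\}$. In the first case $K_X\cdot C$ is $0$ or at least $\frac13$. In the second case it is negative. Neither is possible.
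\end{proof}

\subsection{Curves of small degree}

\begin{defn}
A curve $C$ on a $\frac13$-klt projective surface is \emph{special} if $C_Y$ is a $(-1)$-curve and the full list of its legs is one of the following:
\begin{enumerate}
\item (\emph{tripod}) the heavy curves over two distinct points $\sR_3$ and one point $\sR_5$;
\item (\emph{link}) the heavy curves over a point $\sS_{11}$ and a point $\sR_r$, where $r\geq13$;
\item (\emph{bridge of type $(u,r)$}) the last curve over a point $\sU_u$ and the heavy curve over a point $\sR_r$, where $r>u\geq11$.
\end{enumerate}
\end{defn}

All these legs are $(-3)$-curves. By \eqref{eq: legs}, tripods and links have $C^2>0$, while bridges have $C^2=-\frac1{2r}-\frac3{2u}>-\frac15$.

In the rest of this subsection $(X,m)$ is admissible and $\eta:=\frac{11}{10(m-1)}$. A non-zero effective Weil divisor $D$ on $X$ is \emph{small} if $K_X\cdot D<\eta$. Non-zero subdivisors of small divisors are small. By the Hodge index theorem,
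\begin{equation}\label{eq: hodge}
D^2<\tfrac1{10}\quad\text{for every small divisor }D.
\end{equation}
In case (i) of Definition \ref{defn: admissible} there are no small divisors, because $3K_X$ is Cartier. So we may assume that we are in case (ii), (iii) or (iv), where $\eta<\frac1{12}$, $\eta<\frac1{39}$ and $\eta<\frac1{126}$ respectively. In case (iv) we also have $\eta<\frac1{2u}$ for every point $\sU_u$ on $X$. By Lemma \ref{lem: values}(1),
\begin{equation}\label{eq: gap}
\text{no heavy curve }E\text{ has }\tfrac12<b(E)<\tfrac12+\eta.
\end{equation}

\begin{lem}\label{lem: small}
If $C$ is a small curve, then $C$ is special or $C_Y$ is a $(-2)$-curve.
\end{lem}

\begin{proof}
Since $K_X\cdot C$ is not an integer, $C$ has a leg. By \eqref{eq: legs} and \eqref{eq: hodge}, $K_Y\cdot C_Y\leq0$ and $C_Y^2<0$. So $C_Y$ is a $(-1)$-curve or a $(-2)$-curve. Assume the former. Let $E_i$ be the legs, $b_i:=b(E_i)$ and $c_i:=c(E_i)$. Then
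$$1<\sum b_i<1+\eta,\qquad\sum c_i<\tfrac{11}{10},\qquad b_i<\tfrac23.$$
We use Lemma \ref{lem: values} throughout. There are at least two legs. If two legs are light, there is no third leg, so both have $b_i>0$ and $\sum c_i\geq\frac87$. Hence at most one leg is light, and there are four cases.

\medskip
\noindent\textbf{Case 1}. There are at least three heavy legs. Since $\eta<\frac1{12}$, three of them have coefficients $(\frac13,\frac13,\frac13)$ or $(\frac13,\frac13,\frac25)$. Their $c_i$ add up to at least $1$, so there is no other leg, and the first triple is excluded. The two legs of coefficient $\frac13$ are distinct, as otherwise $C^2=\frac{11}{15}$. So $C$ is a tripod.

\medskip
\noindent\textbf{Case 2}. There are two heavy legs $E_1,E_2$, with $b_1\leq b_2$, and a light leg $E_3$. If $b_1\geq\frac12$, then \eqref{eq: gap} gives $b_1=b_2=\frac12$ and $0<b_3<\eta$. So $\sum c_i\geq\frac14+\frac14+\frac23$, which is too large. If $b_1<\frac12$, then $c_1=b_1\geq\frac13$, so $c_3<\frac{11}{10}-\frac13-\frac15<\frac47$ and $b_3=0$. Then $b_1>\frac13$, and $\sum c_i\geq\frac25+\frac15+\frac12=\frac{11}{10}$. Thus this case does not occur.

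\medskip
\noindent\textbf{Case 3}. The legs are a light curve $E_1$ and a heavy curve $E_2$. Then $b_1,b_2>\frac13$ and $c_1<\frac9{10}$, so Lemma \ref{lem: values}(3) applies to $E_1$. It gives $c_2<\frac{11}{10}-\frac{12}{17}<\frac25$, hence $b_2\geq\frac12$. The value $b_1=\frac12$ contradicts \eqref{eq: gap}. For the other four values $X$ is not $\frac5{11}$-lc, so $\eta<\frac1{126}$. This excludes $b_1\geq\frac{11}{19}$. If $b_1=\frac25$, it gives $\frac35<b_2<\frac{14}{23}$, which is impossible.

\medskip
\noindent\textbf{Case 4}. The legs are two heavy curves, with $b_1\leq b_2$. By \eqref{eq: gap}, $b_1<\frac12<b_2$, so $E_1$ lies over a point $\sR_r$. Suppose that $E_2$ is as in Lemma \ref{lem: values}(1)(e). Then $\eta<\frac1{126}$. According as $b_2=\frac47,\frac{10}{17},\frac35$ or $b_2\geq\frac{14}{23}$, we have $b_1\geq\frac49,\frac37,\frac37,\frac25$. So $K_X\cdot C\geq\frac1{63},\frac2{119},\frac1{35},\frac1{115}$, which all exceed $\eta$. Hence $E_2$ is as in (c) or (d). As $b_1+b_2>1$, the curve $C$ is a bridge or a link.
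\end{proof}

\begin{lem}\label{lem: disjoint}
Let $C\neq C'$ be components of a small divisor, with $C$ special. Then $C_Y\cdot C'_Y=0$. If $C'$ is also special, then $C\cap C'=\emptyset$.
\end{lem}

\begin{proof}
If two special curves meet, then either their strict transforms meet or they have a common leg. So $C\cdot C'\geq\frac13$ and $(C+C')^2>\frac23-\frac25$, against \eqref{eq: hodge}. If $C'_Y$ is a $(-2)$-curve, then $0<\Delta\cdot C'_Y<\eta$. So $C'$ has a light leg and $C'^2\geq-\frac32$. Now $C_Y\cdot C'_Y>0$ would give $(C+C')^2>2-\frac32-\frac15$, again against \eqref{eq: hodge}.
\end{proof}

The next statement handles all configurations of $(-2)$-curves at once.

\begin{prop}\label{prop: rational}
Let $D$ be a small divisor, and $B>0$ an integral divisor on $Y$ with $f_*B\leq D$. Then $(K_Y+B)\cdot\Gamma<0$ for some component $\Gamma$ of $B$.
\end{prop}

\begin{proof}
Suppose otherwise, and put $N:=K_Y+B$ and $A:=f_*B$. Then $N$ has non-negative degree on all components of $B$ and on all $f$-exceptional curves. The negativity lemma gives $N\leq f^*(K_X+A)$, that is,
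$$B\leq\Delta+f^*A.$$
Let $\mu:=\frac12$ in case (ii), and $\mu:=\frac13$ in cases (iii) and (iv). Then every component of $B$ has multiplicity at least $\mu$ in $f^*A$. In particular $A\neq0$, so $A$ is small and
\begin{equation}\label{eq: budget}
N\cdot f^*A=(K_X+A)\cdot A<\eta+\tfrac1{10}<\tfrac\mu2.
\end{equation}
Each component of $f^*A$ contributes non-negatively to the left-hand side.

Suppose that an exceptional curve $E$ of weight $e$ meets $B$ but is not a component of it. Then $N\cdot E\geq e-1$, and $f^*A\cdot E=0$ gives $\mult_Ef^*A\geq\frac\mu e$. This contradicts \eqref{eq: budget}. As the fibers of $f$ are connected, $\Supp B=\Supp f^*A$. Applying \eqref{eq: budget} again, $N$ has degree $0$ on every component of $B$.

This has two consequences. First, $B=\Delta+f^*A$ over a neighborhood of $\Supp A$. Second, $(K_X+A)\cdot C=0$ for every component $C$ of $A$, so $C^2<0$. Hence every special component of $A$ is a bridge.

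We now evaluate
$$K_X\cdot A=K_Y\cdot f^*A=\sum_\Gamma(K_Y\cdot\Gamma)\mult_\Gamma f^*A.$$
Let $C\subset\Supp A$ be a bridge with legs $E_1,E_2$. By Lemma \ref{lem: disjoint}, the equality $N\cdot C_Y=0$ reads
$$\mult_{E_1}B+\mult_{E_2}B-\mult_{C_Y}B=1.$$
So the curves $C_Y,E_1,E_2$ together contribute $1-b(E_1)-b(E_2)=-K_X\cdot C$ to the sum. These triples are disjoint, and their total contribution is at least $-K_X\cdot A$.

All remaining terms are non-negative, and at least one comes from a heavy curve. Indeed, if there is a bridge we take the other heavy curve over its point $\sU_u$, and otherwise this follows from $K_X\cdot A>0$. Such a term is at least $\mu$. Therefore $2K_X\cdot A\geq\mu\geq\frac13$, whereas $K_X\cdot A<\frac1{12}$.
\end{proof}

\subsection{Construction of sections}

\begin{defn}
A special curve $C$ is \emph{$m$-good} if there is an effective integral $f$-exceptional divisor $Z$, lying over points of $C$, such that $mK_Y+Z$ is $f$-nef and $(mK_Y+Z)\cdot C_Y\geq0$.
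\end{defn}

\begin{lem}\label{lem: good}
Let $m$ be a positive integer.
\begin{enumerate}
\item A tripod is $m$-good if $m\in\langle3,10\rangle$.
\item A link is $m$-good if $m\in\langle11,26,39\rangle$.
\item A bridge of type $(u,r)$ is $m$-good if $m\in\langle u,u+2,\dots,r\rangle$. For all other $m$, it lies in every member of $|mK_X|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be an end of the exceptional chain over a point $x$. We claim that there is an effective integral divisor $Z$ over $x$ with $mK_Y+Z$ $f$-nef and $\mult_EZ=\lfloor mb(E)\rfloor$. Let $n$ be the determinant of the chain. Let $\Theta$ be the $\Qq$-divisor on the chain with degree $-1$ on the opposite end and $0$ on the other curves. It generates the discriminant group of the chain, which has order $n$, and $\mult_E\Theta=\frac1n$. So $Z_0:=m\Delta_x-i\Theta$ is integral for some $0\leq i<n$, and $\mult_EZ_0=\lfloor mb(E)\rfloor$. Both $mK_Y+Z_0$ and $mK_Y$ are $f$-nef, so the coefficientwise maximum $Z:=\max\{Z_0,0\}$ proves the claim.

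The set of $m$ for which $C$ is $m$-good is closed under addition. By the claim, (1) follows from the equality $2\lfloor\frac m3\rfloor+\lfloor\frac{2m}5\rfloor=m$ for $m=3,10$.

For (2), let $m=11,26,39$. Over the point $\sS_{11}=[2,3,2,2]$ we take the coefficients
$$(3,6,4,2),\qquad(7,14,9,4),\qquad(10,21,14,7)$$
respectively. Each makes $mK_Y+Z$ nef on this chain. Over $\sR_r$, the claim gives a coefficient at least $\lfloor\frac{6m}{13}\rfloor=5,12,18$ on the heavy curve. In each case $Z\cdot C_Y\geq m$.

For (3), consider the inequality
\begin{equation}\label{eq: bridge}
\left\lfloor\frac{m(u+1)}{2u}\right\rfloor+\left\lfloor\frac{m(r-1)}{2r}\right\rfloor\geq m.
\end{equation}
If it holds, $C$ is $m$-good by the claim. If it fails, then $\lfloor f^*H\rfloor\cdot C_Y<0$ for every $H\in|mK_X|$, so $C\subset\Supp H$. Now \eqref{eq: bridge} says that $\frac{m(u-1)}{2u}\leq j\leq\frac{m(r-1)}{2r}$ for some integer $j$. With $l=m-2j$, this says that $lu\leq m\leq lr$ for some $l\equiv m\pmod2$. Equivalently, $m$ is a sum of odd integers in $[u,r]$.
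\end{proof}

\begin{thm}\label{thm: base}
Let $(X,m)$ be admissible.
\begin{enumerate}
\item Every fixed component of $|mK_X|$ is a special curve that is not $m$-good.
\item A crepant center at which $mK_X$ is Cartier is not a base point of $|mK_X|$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $x$ be a smooth point, or a crepant center at which $mK_X$ is Cartier. Assume that all special curves through $x$ are $m$-good. We show that $x$ is not a base point. This implies (1), since there are only countably many special curves. It also implies (2), since by Lemma \ref{lem: crepant} no special curve contains a crepant center.

Suppose that $x$ is a base point. By Proposition \ref{prop: reider}(2), there is a small divisor $D$ through $x$ with $H^1(X,mK_X-D)=0$.

\medskip
\noindent\textbf{Step 1}. We construct a divisor $M$ on $Y$. By Lemma \ref{lem: disjoint}, at most one special component $C$ of $D$ contains $x$. If there is one, then $x$ is smooth, and we take a divisor $Z$ showing that $C$ is $m$-good. Otherwise we take $Z:=m\Delta_x$, which is integral. Let $\Sigma$ be the sum of the strict transforms of the special components of $D$ that do not contain $x$, and put
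$$M:=m(K_Y-\Sigma)+Z.$$
Then $f_*M\leq mK_X$, and $M=f^*(mK_X)$ over a neighborhood of $x$.

By Lemma \ref{lem: disjoint}, $\Sigma$ is a union of $(-1)$-curves with pairwise disjoint images, and $f(\Sigma)$ is disjoint from $f(\Supp Z)$. The legs of special curves are $(-3)$-curves. So $M$ has degree $0$ on the components of $\Sigma$ and on the exceptional curves meeting $\Sigma$. Any other curve $\Gamma$ that is $f$-exceptional or lies over $D$ is disjoint from $\Sigma$. It satisfies $M\cdot\Gamma=(mK_Y+Z)\cdot\Gamma\geq0$, by the choice of $Z$ and Lemma \ref{lem: small}. Thus $M$ is $f$-nef, and has non-negative degree on all curves in $f^{-1}(\Supp D)$.

\medskip
\noindent\textbf{Step 2}. We construct a section. Choose an effective integral divisor $B$ with support $f^{-1}(\Supp D)$, such that $f_*B=D$ and $-B$ is $f$-nef. By Lemma \ref{lem: small}, Proposition \ref{prop: rational} and Lemma \ref{lem: artin}, there is $\sigma\in H^0(\Oo_B(M))$ which does not vanish at some point over $x$.

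The divisor $M-B-(K_Y+\Delta)$ is $f$-nef, so $R^1f_*\Oo_Y(M-B)=0$ by relative Kawamata--Viehweg vanishing. We obtain a map
$$f_*\Oo_B(M)=f_*\Oo_Y(M)/f_*\Oo_Y(M-B)\longrightarrow\Oo_X(mK_X)/\Oo_X(mK_X-D).$$
Near $x$, the section $\sigma$ is represented by a generator of $f_*\Oo_Y(M)=\Oo_X(mK_X)$. Since $H^1(X,mK_X-D)=0$, its image lifts to $H^0(X,mK_X)$. As $x\in\Supp D$, the lift does not vanish at $x$, which is a contradiction.
\end{proof}

The semigroup $\langle11,26,39\rangle$ consists of the numbers $11i+13j$ with $i,j\geq0$ and $j\neq1$. So the largest integer outside it is $12\cdot13-11=145$. The largest integer outside $\langle3,10\rangle$ is $17$. Theorem \ref{thm: base} and Lemma \ref{lem: good} therefore give:

\begin{cor}\label{cor: structure}
If $(X,m)$ is admissible and $m\geq146$, then the fixed components of $|mK_X|$ are exactly the bridges of type $(u,r)$ with $m\notin\langle u,u+2,\dots,r\rangle$.
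\end{cor}

\subsection{Proofs of the main theorems}

The optimality statements rely on the examples of Section \ref{sec: examples}.

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Example-Theorems \ref{ex: hypersurfaces} and \ref{ex: local}(1), every element of $\Mm(\epsilon)$ satisfies the stated conditions. For $\epsilon\leq\frac13$ it would be divisible by all elements of the infinite set $\Uu(\epsilon)$, so $\Mm(\epsilon)=\emptyset$.

Conversely, let $\epsilon>\frac13$ and let $m$ satisfy the stated conditions. If $\epsilon>\frac23$, all singularities are Du Val, and we apply Bombieri's theorem recalled in the introduction. Let $\epsilon\leq\frac23$. By Lemma \ref{lem: model} we may assume that $K_X$ is ample, provided that we also show that no crepant center is a base point.

We check that $(X,m)$ is admissible, using Lemma \ref{lem: list}. Condition (i) holds if $\epsilon>\frac35$, and (ii) holds if $\frac5{11}<\epsilon\leq\frac35$. If $\frac37<\epsilon\leq\frac5{11}$ then (iii) holds, as $44$ is the least positive multiple of $4$ in $\langle11,26,39\rangle$. If $\epsilon\leq\frac37$, then $28\mid m$. None of $28,56,84,112$ lies in $\langle11,26,39\rangle$, so $m\geq140$. Also $4u\mid m$ for every point $\sU_u$ on $X$, so (iv) holds.

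By Proposition \ref{prop: birational}, $|mK_X|$ is birational. Tripods occur only if $\epsilon\leq\frac35$, and then $m\in\langle3,10\rangle$. Links occur only if $\epsilon\leq\frac5{11}$, and then $m\in\langle11,26,39\rangle$. A bridge of type $(u,r)$ has $u\in\Uu(\epsilon)$, so $u\mid m$. By Lemma \ref{lem: good}, all special curves are $m$-good. By Lemma \ref{lem: crepant}, $mK_X$ is Cartier at every crepant center; here $\sW_{15}$ occurs only if $5\in\Uu(\epsilon)$. Theorem \ref{thm: base} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: ample}]
Let $m\geq n(\epsilon)$. By Bombieri's theorem we may assume that $\epsilon\leq\frac23$. Then $(X,m)$ is admissible by (i), (ii) or (iv), so $|mK_X|$ is birational. If $\epsilon>\frac5{11}$, every special curve is an $m$-good tripod, and Theorem \ref{thm: base} applies. If $\epsilon\leq\frac5{11}$, then $m\geq146$ and we use Corollary \ref{cor: structure}. Bridges occur only if $\epsilon\leq\frac5{13}$. None of them is fixed, because the largest integer outside $\langle u,u+2\rangle$ is $u^2-2$.

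The failure for $m=4,8,17,145$ is shown in Example-Theorem \ref{ex: hypersurfaces}. For $\epsilon\leq\frac5{13}$ we apply Example-Theorem \ref{ex: local}(2) with $u=\max\Uu(\epsilon)\geq13$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: growth}]
Let $\epsilon=\frac13+\delta\leq\frac25$ and $t:=\frac1{3\delta}$. The set $\Uu(\epsilon)$ consists of the integers $u\equiv1\pmod6$ in $[7,2t]$ and the integers $u\equiv5\pmod6$ in $[5,t]$. So $n(\epsilon)\sim4t^2$. Since $140=8\cdot11+2\cdot26$ divides $I(\epsilon)$, we have $\min\Mm(\epsilon)=I(\epsilon)$. The odd prime factors of $I(\epsilon)$ are the primes $p\equiv1\pmod6$ up to $2t$ and the primes $p\equiv5\pmod6$ up to $t$. Higher prime powers contribute $O(\sqrt t\log t)$ to $\log I(\epsilon)$. The prime number theorem in arithmetic progressions gives $\log I(\epsilon)\sim t+\frac t2=\frac1{2\delta}$.
\end{proof}

\section{Examples}\label{sec: examples}

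The first surface below is classical. The last one has the minimal volume $\frac1{143}$ among stable surfaces with $p_g>0$ \cite{Liu17}, and its description as a hypersurface is in \cite{ALS25}.

\begin{exthm}\label{ex: hypersurfaces}
Each of the following surfaces has ample canonical divisor and is $\epsilon$-lc for the stated $\epsilon$. If $|mK_X|$ is birational and has no fixed part, then $m$ satisfies the stated condition.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l|c|c|l}
\text{ambient space}&\text{equation}&\text{singularities}&\epsilon&K_X^2&\text{condition}\\\hline
\mathbb P(1,1,2,5)&x^{10}+y^{10}+z^5+w^2&\text{none}&1&1&m\geq5\\
\mathbb P(1,1,6,9)&x^{18}+y^{18}+z^3+w^2&\sR_3&\frac23&\frac13&m\geq9\\
\mathbb P(1,3,10,15)&x^{30}+y^{10}+z^3+w^2&\sR_3,\sR_3,\sR_5&\frac35&\frac1{15}&m\geq15,\ m\neq17\\
\mathbb P(1,11,26,39)&x^{78}+xy^7+z^3+w^2&\sS_{11},\sR_{13}&\frac5{11}&\frac1{143}&m\in\langle11,26,39\rangle
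\end{array}$$
\end{exthm}

\begin{proof}
The hypersurfaces are quasi-smooth and well-formed, and $\Oo_X(K_X)=\Oo_X(1)$ by adjunction. The second has a point $\frac13(1,1)$ on $x=y=0$. The third has two points $\frac13(1,1)$ on $x=z=0$ and a point $\frac15(1,3)$ on $x=y=0$. The fourth has a point $\frac1{11}(1,7)$ at $[0:1:0:0]$ and a point $\frac1{13}(1,11)$ on $x=y=0$. There are no other singular points.

The space $H^0(X,mK_X)$ is spanned by the monomials of degree $m$. If $m<\deg w$, they are invariant under the non-trivial involution $w\mapsto-w$, so $|mK_X|$ is not birational. If $m\notin\langle\deg y,\deg z,\deg w\rangle$, they are all divisible by $x$, so $|mK_X|$ has a fixed part. As $17\notin\langle3,10,15\rangle$, the conditions follow.
\end{proof}

The fixed curves in the case $n=4$ of \cite[Example-Theorem 5.3]{LX22} are bridges of type $(6k-1,6k+1)$. We need both residue classes of $u$ modulo $6$, as well as crepant curves. We obtain them by the covering trick used for the threefold example of \cite{LX22}.

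\begin{exthm}\label{ex: local}
Let $\epsilon\leq\frac12$.
\begin{enumerate}
\item For each $d\in\{4\}\cup\Uu(\epsilon)$, there is an $\epsilon$-lc projective surface $X$ with $K_X$ big and nef, and a curve that lies in every member of $|mK_X|$ whenever $d\nmid m$.
\item For each $u\in\Uu(\epsilon)$ with $u\geq11$, there is an $\epsilon$-lc projective surface $X$ with $K_X$ ample, and a curve that lies in every member of $|mK_X|$ whenever $m\notin\langle u,u+2\rangle$.
\end{enumerate}
\end{exthm}

\begin{proof}
\noindent\textbf{Step 1}. We describe the covering construction. Any quotient singularity occurs as the only singular point $z$ of a projective surface $S$. Let $g:S'\to S$ extract a single curve $C$ over $z$, with $K_{S'}\cdot C\geq0$. For a sufficiently ample Cartier divisor $H$ on $S$, the divisor $K_{S'}+g^*H$ is big and nef, and it is ample if $K_{S'}\cdot C>0$.

Let $\tilde S\to S$ be the double cover branched along a general member of $|2H|$, and let $X:=S'\times_S\tilde S$. Then $K_X$ is the pullback of $K_{S'}+g^*H$. The surface $X$ contains two copies of an analytic neighborhood of $C$, and is smooth elsewhere.

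\medskip
\noindent\textbf{Step 2}. We prove (1). Take $z$ of type $\sV$ if $d=4$, and of type $\sS_{2d}$ otherwise. By Lemma \ref{lem: crepant}, $z$ has index $d$ and we may take $C$ crepant. Then $X$ is $\epsilon$-lc, and $K_X$ is the pullback of $K_{\tilde S}$. If $d\nmid m$, then $mK_{\tilde S}$ is not Cartier at the points over $z$. So every member of $|mK_{\tilde S}|$ contains these points, and every member of $|mK_X|$ contains the copies of $C$.

\medskip
\noindent\textbf{Step 3}. We prove (2). Form a chain by joining the last curve of $\sU_u$ to the heavy curve of $\sR_{u+2}$ through a $(-1)$-curve. This chain is obtained by blowing up a node of a chain with all weights $\geq2$. Let $z$ be the cyclic quotient singularity with the latter chain, and let $g$ extract the $(-1)$-curve. Then $C$ is a bridge of type $(u,u+2)$, and $K_{S'}\cdot C=\frac1{u(u+2)}>0$. The singular points of $X$ have types $\sU_u$ and $\sR_{u+2}$, so $X$ is $\epsilon$-lc. We conclude by Lemma \ref{lem: good}(3).
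\end{proof}

\end{document}
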